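\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cliff}{Cliff}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\fa}{\mathfrak a}

\begin{document}
\title[Semiregularity as a necessary and sufficient condition]
{Semiregularity as a necessary and sufficient condition for deforming immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

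\begin{abstract}
Nishinou proved that a semiregular immersion of codimension one is unobstructed. We turn this implication into an equivalence. A compact immersed divisor and its multiples are semiregular on the formal neighborhood if and only if every multisection of the normal bundle is tangent to a family of divisors. When the normal bundle is normally generated, ordinary sections suffice, so that the immersion is unobstructed if and only if it is formally semiregular. We extend the latter result to higher codimension under a corresponding generation condition, and show that it fails without one. As applications, we obtain converses to the theorems of Severi, Kodaira--Spencer and Nishinou for ample divisors and for curves on surfaces, with sharp numerical bounds in the case of curves.
\end{abstract}
\maketitle

\section{Introduction}
In this paper, we determine what semiregularity means for the deformations of an immersed divisor. Let $X$ be a complex manifold of dimension $n\geq 2$, which need be neither compact nor K\"ahler. Let $\varphi\colon V\to X$ be an immersion of codimension one from a compact complex space. By this we mean that $\varphi$ identifies a neighborhood of each point of $V$ with an effective divisor in an open subset of $X$. The space $V$ may be singular and non-reduced. We write $N$ for the normal bundle, and call $\varphi$ \emph{unobstructed} if every first order deformation extends to every order.

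The map $\varphi$ is \emph{semiregular} if $H^{n-2}(X,K_X)\to H^{n-2}(V,\varphi^*K_X)$ is surjective. For embeddings, this condition implies unobstructedness by the theorems of Severi \cite{S} and Kodaira--Spencer \cite{KS}. Nishinou \cite[Theorem 1]{N1} proved the same for immersions whose domain is a manifold or a reduced curve, and pointed out that $X$ may be replaced by a neighborhood of the image. He later treated deformations of the target \cite{N2} and curves which are not immersed \cite{N3}.

In higher codimension, the theory is due to Bloch \cite{B}. It was developed by Ran \cite{R}, Buchweitz--Flenner \cite{BF}, Iacono \cite{I} and Iacono--Manetti \cite{IM}. Pridham \cite{P} showed that on a smooth proper variety the semiregularity maps annihilate all obstructions, for perfect complexes and for proper maps; see also \cite{BLM}. Biswas--Dan \cite{BD} studied a version with supports in a divisor, for first order deformations of the ambient variety.

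For a fixed target, these semiregularity theorems bound the obstructions from above. Our aim is to obtain the opposite bound as well. We need two notions. First, $\varphi$ has multiples $k\varphi\colon kV\to X$, defined by the $k$-th powers of the local equations. We call $\varphi$ \emph{formally semiregular} if
\[
H^{n-2}(kV,(k\varphi)^*K_X)\to H^{n-2}(V,\varphi^*K_X)
\]
is surjective for all $k$. Every semiregular map has this property.

Second, an \emph{$r$-valued first order deformation} of $\varphi$ is a multisection
\[
\Sigma_a=\{\eta^r+a_1\eta^{r-1}+\dots+a_r=0\},\qquad a_i\in H^0(V,N^i),
\]
of the normal bundle, where $\eta$ is the tautological section on the total space of $N$. To extend it means to deform $r\varphi$ so that the $r$ sheets leave $V$ with the velocities prescribed by $\Sigma_a$ (Definition \ref{def:multi}). The successive obstructions lie in $\bigoplus_{i=1}^rH^1(V,N^i)$. The component in $H^1(V,N)$ belongs to the sum of the sheets, and we call it the \emph{trace}. The case $r=1$ is the usual deformation theory of $\varphi$.

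We say that $N$ is \emph{normally generated} if $\Sym^kH^0(V,N)\to H^0(V,N^k)$ is surjective for all $k\geq 1$. No positivity is included in this term.

\begin{thm}\label{thm:1}
Let $\varphi\colon V\to X$ be an immersion of codimension one from a compact complex space to a complex manifold.
\begin{enumerate}
\item The map $\varphi$ is formally semiregular if and only if all obstructions to extending multivalued first order deformations have trace zero. In particular, a formally semiregular map is unobstructed.
\item All multiples of $\varphi$ are formally semiregular if and only if every multivalued first order deformation extends to every order. In that case each of them is realized by an analytic family. If $H^1(V,N^k)=0$ for all $k\geq2$, these conditions are equivalent to the formal semiregularity of $\varphi$ alone.
\item Assume that $N$ is normally generated. Then $\varphi$ is unobstructed if and only if it is formally semiregular, and in that case the conditions in \textup{(2)} hold.
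\end{enumerate}
\end{thm}

Part (1) contains \cite[Theorem 1]{N1}. The main content of the theorem lies in the converse implications and in the extension of multisections. In the following situations, the formal condition can be replaced by semiregularity itself.

\begin{thm}\label{thm:2}
The formal semiregularity of $\varphi$ is equivalent to
\begin{enumerate}
\item its semiregularity, if $X$ is projective and $\varphi$ is the inclusion of an ample divisor;
\item its semiregularity in some tubular neighborhood of $V$, if $V$ is a reduced curve and $N$ is ample;
\item its semiregularity, if $X$ is a projective surface, $V$ is an integral curve mapped birationally onto an ample curve $D$, and $\delta=p_a(D)-p_a(V)$ satisfies $4\delta<D^2$.
\end{enumerate}
\end{thm}

Thus an ample divisor with normally generated normal bundle is a smooth point of the Hilbert scheme \emph{only if} it is semiregular in the classical sense. For curves, the hypotheses can be made numerical.

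\begin{cor}\label{cor:3}
Let $\varphi\colon C\to X$ be an immersion of a compact integral curve into a smooth complex surface.
\begin{enumerate}
\item Assume that the expected dimension $\chi(N)$ is positive. Then $\varphi$ is semiregular in some tubular neighborhood if and only if every multivalued first order deformation extends to every order.
\item Assume that $C$ is smooth of genus at least four, and that $\deg\varphi^*K_X$ is less than the Clifford index $\Cliff(C)$. Then $\varphi$ is semiregular in some tubular neighborhood if and only if it is unobstructed.
\item Assume that $C$ is smooth and non-hyperelliptic of genus at least three, and that $\varphi^*K_X$ is trivial. Then $\varphi$ is unobstructed if and only if some tubular neighborhood carries a holomorphic symplectic form.
\end{enumerate}
\end{cor}

Finally, we consider higher codimension. In Subsection \ref{subsec:higher} we define formal semiregularity in that setting, together with a generation condition (N). In codimension one, (N) is the normal generation of $N$.

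\begin{thm}\label{thm:4}
Let $\varphi\colon V\to X$ be an immersion of a compact reduced local complete intersection, of any codimension, which satisfies \textup{(N)}. Then $\varphi$ is unobstructed if and only if it is formally semiregular.
\end{thm}

One would like to drop normal generation from Theorem \ref{thm:1}(3). This is impossible, even for a smooth very ample curve on a rational surface (Example \ref{ex:quintic}). So the unconditional statements do require multivalued deformations. The same example shows that the bound in Corollary \ref{cor:3}(2) is sharp. The bound in Theorem \ref{thm:2}(3) is sharp as well (Example \ref{ex:enriques}), and (N) cannot be replaced by the surjectivity of the multiplication maps (Example \ref{ex:elliptic}).

The idea of expressing the obstruction through the logarithm of a local equation is taken from \cite[Subsection 3.2]{N1}. What we add is that the leading polar terms of these logarithms exhaust the sections of the powers of $N$, so that the argument can be reversed. The quadratic term of the obstruction was computed in \cite{FM}, and for trivial $N$ the lifting problems below are those of Ueda's theory \cite{U}. The covers $\Sigma_a$ occur as limits of hypersurfaces in the work of Catanese--Lee \cite{CL}. The sufficiency in Theorem \ref{thm:4} is a local form of the arguments of \cite{B,R,BF}.

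\section{Obstruction to deforming immersed divisors}
Gluing the open subsets of $X$ into which $V$ is locally embedded, and shrinking them, one factors $\varphi$ as a closed embedding $V\subset U$ followed by a local biholomorphism $U\to X$; see \cite[Section 1]{No}. We call such a manifold $U$ a \emph{tubular neighborhood}, and say that $\varphi$ is semiregular in $U$ if the inclusion $V\subset U$ is semiregular.

Deformations of $\varphi$, with varying domain and fixed target, are the same as deformations of $V$ in $U$. They are parametrized by a germ $\Def(\varphi)$ of the Douady space of $U$ \cite{D}. We embed this germ in its tangent space $H^0(N)$, so that its ideal $J$ is contained in the square of the maximal ideal $\mathfrak m$. Here and below, cohomology is taken on $V$ unless another space is indicated.

\begin{lem}\label{lem:smooth}
The map $\varphi$ is unobstructed if and only if $\Def(\varphi)$ is smooth.
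\end{lem}
\begin{proof}
Suppose that $0\neq g\in J$, and let $g_k$ be the nonzero homogeneous part of $g$ of lowest degree $k$. A vector $s\in H^0(N)$ with $g_k(s)\neq0$ does not extend to order $k$. The other implication is clear.
\end{proof}

Put $\cO=\varphi^{-1}\cO_X$ and let $\cI\subset\cO$ be the kernel of $\cO\to\cO_V$. Everything so far applies in any codimension. In codimension one the ideal $\cI$ is invertible, and we write $f$ for a local generator. The space $kV$ has structure sheaf $\cO/\cI^k$, and the normal sheaf of $k\varphi$ is the sheaf of polar parts
\[
\cP_k=\cI^{-k}/\cO.
\]
We have $\cP_1=N$ and exact sequences
\begin{equation}\label{eq:polar}
0\to\cP_{k-1}\to\cP_k\to N^k\to0.
\end{equation}
The image in $N^k$ of a section of $\cP_k$, or of $\cI^{-k}$, is called its \emph{leading term}. Let
\[
\sigma_k\colon H^1(N)\to H^1(\cP_k)
\]
be the map induced by the inclusion.

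\subsection{Comparison with semiregularity}
\begin{defn}
We call $\varphi$ \emph{totally semiregular} if $m\varphi$ is formally semiregular for every $m\geq1$.
\end{defn}

\begin{prop}\label{prop:basic}
\begin{enumerate}
\item The map $\varphi$ is formally semiregular if and only if every $\sigma_k$ is injective.
\item It is totally semiregular if and only if $H^0(\cP_k)\to H^0(N^k)$ is surjective for every $k\geq2$.
\item If $\varphi$ is formally semiregular and $H^1(N^k)=0$ for all $k\geq2$, then $\varphi$ is totally semiregular.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The space $kV$ is compact and Gorenstein of dimension $n-1$, with dualizing sheaf $\omega_{kV}=(k\varphi)^*K_X\otimes\cP_k$. Applying $\mathcal Hom(-,\omega_{kV})$ to the restriction $(k\varphi)^*K_X\to\varphi^*K_X$ gives the inclusion $\cP_1\subset\cP_k$. By Serre duality \cite{RR}, $\sigma_k$ is therefore the transpose of the restriction map on $H^{n-2}$.

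(2) Apply (1) to all $m\varphi$. We see that total semiregularity means the injectivity of $H^1(\cP_m)\to H^1(\cP_{mk})$ for all $m$ and $k$. This is equivalent to the injectivity of $H^1(\cP_{k-1})\to H^1(\cP_k)$ for all $k\geq 2$. Now use \eqref{eq:polar}.

(3) The assumption gives $H^1(\cP_{k-1}/\cP_1)=0$. Hence a section of $N^k$ lifts to $\cP_k/\cP_1$. It lifts further to $\cP_k$, because $\sigma_k$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}(1)]
The sequences $0\to\cO_X\to\cO_X(kV)\to\cP_k\to0$ give maps $\partial_k\colon H^1(\cP_k)\to H^2(X,\cO_X)$ with $\partial_1=\partial_k\sigma_k$. By duality, semiregularity is the injectivity of $\partial_1$. For large $k$ we have $H^1(X,\cO_X(kV))=0$, so that $\partial_k$ is injective and $\ker\partial_1=\ker\sigma_k$. Since the kernels of the $\sigma_k$ increase with $k$, the claim follows.
\end{proof}

\section{Calculation of multivalued obstructions}
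\subsection{Multivalued deformations}
Let $\fa=(\cI,t)\subset\cO[t]$. Its associated graded ring is locally the polynomial ring over $\cO_V$ in $f$ and $t$. Globally,
\[
\fa^m/\fa^{m+1}=\bigoplus_{j=0}^mN^{j-m}t^j.
\]
Let $a=(a_1,\dots,a_r)$, $a_i\in H^0(N^i)$, be an $r$-valued first order deformation, and put $a(t)=1+a_1t+\dots+a_rt^r$. Then $f^ra(t)$ is a local section of $\fa^r/\fa^{r+1}$. It is monic in $f$, so it is not a zero divisor in the graded ring.

\begin{defn}\label{def:multi}
An \emph{extension of order $k\geq1$} of $a$ is an ideal sheaf $\cJ\subset\cO[t]$ which is locally of the form $(F)+\fa^{r+k}$, where $F\in\fa^r$ has leading form $f^ra(t)$. We say that $a$ is \emph{realized by an analytic family} if $r\varphi$ has a deformation over a disk whose local equations have leading form $f^ra(t)$.
\end{defn}

The condition on $F$ says that if we substitute $f=t\eta$, then $t^{-r}F$ tends to the equation of $\Sigma_a$ as $t\to0$. An analytic family gives extensions of all orders.

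Multiplying $F$ by a unit in $1+\cI$, we can arrange that $F|_{t=0}=f^r$. We then call $\Phi=F/f^r$ a \emph{normalized equation} of $\cJ$. Its constant term is $1$. Its coefficient of $t^j$ lies in $\cI^{-j}$ and has leading term $a_j$, where $a_j=0$ for $j>r$. When $r=1$ we have $\fa=(F,t)$ and $\cJ=(F,t^{k+1})$. So in this case $\cJ$ is just a deformation of $\varphi$ over $\C[t]/t^{k+1}$.

\begin{lem}\label{lem:diff}
Let $\Phi,\Phi'$ be normalized equations, near a point of $V$, of the same extension of order $k$. There are unique germs $e_i\in N^i$, $1\leq i\leq r$, such that
\begin{equation}\label{eq:diff}
\Phi'\equiv u\Phi+t^k(e_1t+\dots+e_rt^r)\pmod{\cI^{-r}\fa^{r+k+1}}
\end{equation}
for some $u\in1+\fa$.
\end{lem}
\begin{proof}
We can write $\Phi'=u\Phi+\varepsilon$ with $u\in\cO[t]$ and $\varepsilon\in\cI^{-r}\fa^{r+k}$. Comparing leading forms gives $u\in1+\fa$. The class of $\varepsilon$ modulo $\cI^{-r}\fa^{r+k+1}$ lies in $\bigoplus_{j=0}^{r+k}N^{j-k}t^j$.

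Since the leading form is not a zero divisor, $u$ is determined exactly up to an element of $\fa^k$. Changing $u$ by such an element changes the class of $\varepsilon$ by $a(t)\sum_{j=0}^kw_jt^j$, with arbitrary $w_j\in N^{j-k}$. As $a(0)=1$, there is a unique choice of the $w_j$ which removes the coefficients of $1,t,\dots,t^k$.
\end{proof}

The difference $e(\Phi',\Phi)=(e_1,\dots,e_r)$ satisfies $e(\Phi'',\Phi)=e(\Phi'',\Phi')+e(\Phi',\Phi)$. It vanishes exactly when the two equations define the same extension of order $k+1$, and it takes every value as $\Phi'$ varies. So the local extensions of order $k+1$ which lift $\cJ$ form a torsor under $\bigoplus_{i=1}^rN^i$. If $\Phi_\alpha$ are normalized equations on an open covering, the class
\[
o(\cJ)=[\{e(\Phi_\alpha,\Phi_\beta)\}]\in\bigoplus_{i=1}^rH^1(N^i)
\]
is the obstruction to lifting $\cJ$ globally. Its \emph{trace} $\tau(\cJ)\in H^1(N)$ is its first component.

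\subsection{Expression of the trace}
Define $\ell_j(a)\in H^0(N^j)$ by $\log a(t)=\sum_{j\geq1}\ell_j(a)t^j$. Explicitly,
\begin{equation}\label{eq:newton}
\ell_j(a)=\sum_{m_1+2m_2+\dots+rm_r=j}(-1)^{|m|-1}\frac{(|m|-1)!}{m_1!\cdots m_r!}\,a_1^{m_1}\cdots a_r^{m_r},
\end{equation}
where $|m|=m_1+\dots+m_r$. Let $\cJ$ be an extension of $a$ of order $k$, with normalized equations $\Phi_\alpha$. As formal power series in $t$, write
\[
\log\Phi_\alpha=\sum_{j\geq1}h_{\alpha,j}t^j.
\]
Then $h_{\alpha,j}$ is a section of $\cI^{-j}$ with leading term $\ell_j(a)$.

\begin{lem}\label{lem:log}
\begin{enumerate}
\item For $j\leq k$, the $h_{\alpha,j}$ define a global section of $\cP_j$ with leading term $\ell_j(a)$.
\item The $h_{\alpha,k+1}$ define a global section of $\cP_{k+1}/\cP_1$. Its coboundary in $H^1(N)$ is $\tau(\cJ)$.
\end{enumerate}
\end{lem}
\begin{proof}
Near a point of an overlap, write $\Phi_\alpha=u\Phi_\beta+\varepsilon$ as in \eqref{eq:diff}. The coefficient $\varepsilon_j$ of $t^j$ in $\varepsilon$ lies in $\cI^{k+1-j}$ for $j\leq k$. Also, $\varepsilon_{k+1}$ lies in $\cI^{-1}$ and has leading term $e_1$. The series $\Phi_\beta^{-1}$ has constant term $1$, and its coefficient of $t^j$ lies in $\cI^{-j}$. Therefore
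\[
\Phi_\alpha/\Phi_\beta=u+\varepsilon\Phi_\beta^{-1}=1+c_1t+c_2t^2+\cdots
\]
with $c_1,\dots,c_k\in\cO$ and $c_{k+1}\equiv\varepsilon_{k+1}$ modulo $\cO$.

The coefficient of $t^j$ in the logarithm of this series is the sum of $c_j$ and a polynomial in $c_1,\dots,c_{j-1}$. Hence $h_{\alpha,j}-h_{\beta,j}$ is holomorphic for $j\leq k$, and $h_{\alpha,k+1}-h_{\beta,k+1}$ is a section of $\cI^{-1}$ with leading term $e_1$.
\end{proof}

\subsection{The main theorem}
We first identify the kernels of the maps $\sigma_k$.

\begin{thm}\label{thm:kernel}
Let $k\geq1$. The kernel of $\sigma_{k+1}$ is exactly the set of traces $\tau(\cJ)$, where $\cJ$ runs over the extensions of order $k$ of multivalued first order deformations of $\varphi$.
\end{thm}
\begin{proof}
The kernel of $\sigma_{k+1}$ is the image of the coboundary map $H^0(\cP_{k+1}/\cP_1)\to H^1(N)$. By Lemma \ref{lem:log}(2), it contains all the traces.

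Conversely, put $r=k+1$ and let $h\in H^0(\cP_r/\cP_1)$. Represent $h$ by local sections $h_\alpha$ of $\cI^{-r}$ with $h_\alpha-h_\beta\in\cI^{-1}$. Their leading terms define a section $b\in H^0(N^r)$. Put $\Phi_\alpha=1+h_\alpha t^r$. Then $f^r\Phi_\alpha$ lies in $\fa^r$ and has leading form $f^r(1+bt^r)$. Moreover,
\[
\Phi_\alpha-\Phi_\beta=(h_\alpha-h_\beta)t^{k+1}\in\cI^{-r}\fa^{r+k}.
\]
So the $\Phi_\alpha$ are normalized equations of an extension $\cJ$ of order $k$ of $(0,\dots,0,b)$. The last formula is \eqref{eq:diff} with $u=1$, and it shows that $\tau(\cJ)$ is the coboundary of $h$.
\end{proof}

For $r=1$ the trace is the whole obstruction. Thus Theorem \ref{thm:kernel} and Proposition \ref{prop:basic}(1) prove Theorem \ref{thm:1}(1).

\begin{thm}\label{thm:main}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] The map $\varphi$ is totally semiregular.
\item[(b)] Every multivalued first order deformation is realized by an analytic family.
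\item[(c)] Every multivalued first order deformation extends to every order.
\end{enumerate}
If the algebra $\C\oplus\bigoplus_{k\geq1}H^0(N^k)$ is generated in degrees at most $r$, they are also equivalent to the following.
\begin{enumerate}
\item[(d)] Every $r$-valued first order deformation extends to every order.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (a), and let $a=(a_1,\dots,a_m)$ be given. By Proposition \ref{prop:basic}(2), for each $j\leq m$ there is a global section of $\cP_j$ with leading term $\ell_j(a)$. Represent it by local sections $h_{\alpha,j}$ of $\cI^{-j}$, and put
\[
F_\alpha=f_\alpha^m\exp\Big(\sum_{j=1}^mh_{\alpha,j}t^j\Big)\bmod t^{m+1}.
\]
The coefficient of $t^j$ in $F_\alpha$ lies in $\cI^{m-j}$. So $F_\alpha$ is holomorphic, and its leading form is $f_\alpha^ma(t)$. Since $h_{\alpha,j}-h_{\beta,j}$ is holomorphic, $F_\alpha$ and $F_\beta$ differ by a unit. Hence the $F_\alpha$ define a deformation of $m\varphi$ over $\C[t]/t^{m+1}$.

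The map $m\varphi$ is formally semiregular. By Theorem \ref{thm:1}(1) and Lemma \ref{lem:smooth}, the germ $\Def(m\varphi)$ is smooth. Our deformation is therefore the $m$-jet of a holomorphic arc in $\Def(m\varphi)$. The family over this arc has local equations congruent to the $F_\alpha$ modulo $t^{m+1}$. As $t^{m+1}\in\fa^{m+1}$, they have the required leading form. This proves (b).

Clearly (b) implies (c), and (c) implies (d). Let $E_k\subset H^0(N^k)$ be the image of $H^0(\cP_k)$. By Lemma \ref{lem:log}(1), it contains $\ell_k(a)$ whenever $a$ extends to order $k$. To obtain (a), we have to show that $E_k=H^0(N^k)$ for all $k$.

Under (c), this follows by taking the $k$-valued deformation $a=(0,\dots,0,b)$, for which $\ell_k(a)=b$. Under (d), the vector space $E_k$ contains $\ell_k(\lambda_1a_1,\dots,\lambda_ra_r)$ for all sections $a_i$ and all $\lambda_i\in\C$. No coefficient in \eqref{eq:newton} vanishes, so $E_k$ contains each monomial $a_1^{m_1}\cdots a_r^{m_r}$ of weight $k$. Polarizing in each $a_i$, we see that it contains every product of total degree $k$ of sections of $N,\dots,N^r$. These products span $H^0(N^k)$ by assumption.
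\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Part (1) was proved above. Part (2) follows from Theorem \ref{thm:main} and Proposition \ref{prop:basic}(3). Part (3) follows from (1) and the case $r=1$ of Theorem \ref{thm:main}.
\end{proof}

\begin{rem}
The argument also locates the first obstruction. Suppose that $\Sym^jH^0(N)\to H^0(N^j)$ is surjective for $j\leq k$. Then all first order deformations of $\varphi$ extend to order $k$ if and only if $\sigma_k$ is injective. Indeed, if they extend, then $E_j=H^0(N^j)$ for $j\leq k$, so $\sigma_k$ is injective by \eqref{eq:polar}. The converse follows from Theorem \ref{thm:kernel}.
\end{rem}

The next consequence requires no condition on the canonical system of $X$.

\begin{cor}
If $N$ is ample, then $m\varphi$ is totally semiregular, and hence unobstructed, for all sufficiently large $m$.
\end{cor}
\begin{proof}
For large $k$ we have $H^1(N^k)=0$, so $H^1(\cP_{k-1})\to H^1(\cP_k)$ is surjective. These spaces have finite dimension, so the maps are bijective from some $k$ on. Apply Proposition \ref{prop:basic}(1) to the multiples of $m\varphi$.
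\end{proof}

\subsection{Higher codimensional case}\label{subsec:higher}
In this subsection, $V$ is compact and reduced, and $\cI$ is locally generated by a regular sequence $f_1,\dots,f_p$. Put $\Omega^j=\varphi^{-1}\Omega_X^j$. The role of the polar parts is played by the local cohomology sheaf
\[
\cH=\varinjlim_m\mathcal Ext^p_{\cO}(\cO/\cI^m,\Omega^{p-1}).
\]
Locally, it is the quotient of $\Omega^{p-1}[(f_1\cdots f_p)^{-1}]$ by the fractions whose denominator omits some $f_i$. Following Bloch \cite{B}, define $b\colon N\to\cH$ by
\begin{equation}\label{eq:b}
b(v)=\frac{\sum_i(-1)^{i-1}v(f_i)\,df_1\wedge\dots\wedge\widehat{df_i}\wedge\dots\wedge df_p}{f_1\cdots f_p}.
\end{equation}
A change of generators multiplies the numerator, modulo $\cI$, by the determinant of the change. By the transformation law for such fractions, $b$ does not depend on the generators. It is injective at smooth points of $V$, and hence everywhere, since $V$ is reduced and $N$ is locally free.

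\begin{defn}
We call $\varphi$ \emph{formally semiregular} if $b$ induces an injection $H^1(N)\to H^1(\cH)$.
\end{defn}

Cohomology on the compact space $V$ commutes with direct limits. So for $p=1$ this agrees with the earlier notion, by Proposition \ref{prop:basic}(1). For a subvariety of a projective manifold, Bloch's semiregularity map is the composite of this map with $H^1(\cH)\to H^{p+1}(X,\Omega_X^{p-1})$.

Let $\cH_k\subset\cH$ be the subsheaf generated by the fractions
\[
\frac{\alpha\wedge df_{i_1}\wedge\dots\wedge df_{i_q}}{f_1^{m_1}\cdots f_p^{m_p}},\qquad\alpha\in\Omega^{p-1-q},\quad m_i\geq1,
\]
whose \emph{weight} $|m|-q$ is at most $k$. This does not depend on the generators. Indeed, in the local cohomology of $\cO$, the fractions with $|m|\leq p+l$ generate the annihilator of $\cI^{l+1}$; and $d\cI\subset\sum_i\cO\,df_i+\cI\Omega^1$. We have $\cH_1=b(N)$ and $\bigcup_k\cH_k=\cH$. Put $\cG_k=\cH_k/\cH_{k-1}$.

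Let $s,v\in H^0(N)$, let $k\geq 2$ and put $A=\C[t]/t^k$. Locally, choose a deformation $V_A$ over $A$ with first order term $s$. It has equations $F_i=f_i-ts_i+O(t^2)$, where $s_i$ lifts $s(f_i)$. Choose also a local section $v_A$ of its normal sheaf $N_A$ which lifts $v$. Formula \eqref{eq:b} for the $F_i$, with $1/F_i$ expanded in powers of $t$, defines an $A$-linear map
\[
b_A\colon N_A\to\cH\otimes A
\]
which lifts $b$. As before, it does not depend on the choice of equations of $V_A$.

In the expansion of $b_A(v_A)$, each factor of $t$ raises the weight by at most one. So the coefficient of $t^{k-1}$ lies in $\cH_k$. The terms $O(t^2)$ of the $F_i$ and the terms $O(t)$ of the $v_A(F_i)$ contribute only to $\cH_{k-1}$. The same is true of a change of $s_i$, or of a lift of $v(f_i)$, by an element of $\cI$. The class of this coefficient is therefore a well-defined global section
\[
\mu_k(s,v)\in H^0(\cG_k).
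\]
It is homogeneous of degree $k-1$ in $s$ and linear in $v$. Our generation condition is the following.
\begin{itemize}
\item[(N)] For every $k\geq2$, the sections $\mu_k(s,v)$ span $H^0(\cG_k)$.
\end{itemize}
For $p=1$ we have $\cG_k=N^k$ and $\mu_k(s,v)=s^{k-1}v$, so (N) is normal generation.

\begin{proof}[Proof of Theorem \ref{thm:4}]
Suppose that the ideal $J$ of $\Def(\varphi)\subset H^0(N)$ is contained in $\mathfrak m^k$, where $k\geq2$. For $g\in J$, let $g_k$ be its homogeneous part of degree $k$. Fix $s,v\in H^0(N)$. The line $t\mapsto ts$ defines a global deformation $V_A$ over $A=\C[t]/t^k$. Sections of $N_A$ correspond to extensions of $V_A$ over $A[\epsilon]/\epsilon^2$. By the universal property of the Douady space,
\[
H^0(N_A)=\{w\in H^0(N)\otimes A\mid(\partial_wg)(ts)=0\text{ for all }g\in J\},
\]
and likewise over $A'=\C[t]/t^{k-1}$. In $A$ we have $(\partial_vg)(ts)=t^{k-1}(\partial_vg_k)(s)$, and this is unchanged if an element of $t^{k-1}H^0(N)$ is added to $v$. So $v$ defines a section of $N_{A'}$, which lifts to $N_A$ if and only if
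\begin{equation}\label{eq:lift}
(\partial_vg_k)(s)=0\quad\text{for all }g\in J.
\end{equation}

Choose local lifts $v_\alpha$ of this section. Then $v_\alpha-v_\beta=t^{k-1}o_{\alpha\beta}$, where the class of $\{o_{\alpha\beta}\}$ in $H^1(N)$ is the obstruction to a global lift. Let $h_\alpha\in\cH_k$ be the coefficient of $t^{k-1}$ in $b_A(v_\alpha)$. Its class in $\cG_k$ is $\mu_k(s,v)$, and
\[
h_\alpha-h_\beta=b(o_{\alpha\beta}).
\]

If $\varphi$ is formally semiregular, this identity shows that the obstruction vanishes. Then \eqref{eq:lift} holds for all $s$ and $v$, so $g_k=0$ for all $g\in J$, and $J\subset\mathfrak m^{k+1}$. By induction $J=0$. This direction does not use (N).

Conversely, if $\varphi$ is unobstructed, then $J=0$ by Lemma \ref{lem:smooth}. For every $k$, $s$ and $v$, the $v_\alpha$ can be chosen to agree on overlaps. So $\mu_k(s,v)$ lifts to $H^0(\cH_k)$. By (N), the map $H^0(\cH_k)\to H^0(\cG_k)$ is surjective. Hence $H^1(\cH_{k-1})\to H^1(\cH_k)$ is injective for all $k\geq2$. Passing to the limit, we see that $H^1(N)\to H^1(\cH)$ is injective.
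\end{proof}

\begin{example}
If $V=C$ is a smooth curve, there is an exact sequence
\[
0\to K_C\otimes\wedge^2N\otimes\Sym^{k-2}N\to\cG_k\to N\otimes\Sym^{k-1}N\to0.
\]
In local coordinates, the two components of $\mu_k(s,v)$ are $(v\wedge ds)\otimes s^{k-2}$ and $v\otimes s^{k-1}$, up to nonzero constants. So (N) involves Gaussian maps as well as multiplication maps.

For instance, let $N=K_C\otimes\C^p$, where $C$ is general of genus at least $12$. Then $K_C$ is normally generated by Noether's theorem, and the Wahl map $\wedge^2H^0(K_C)\to H^0(K_C^3)$ is surjective \cite{CHM}. The images of the $\mu_k(s,v)$ thus span the sections of the quotient. Polarize in $s$, put $v=\omega e$ and $s_i=\omega_ie_i$ with $e,e_i\in\C^p$, and antisymmetrize in $\omega$ and $\omega_1$. The result is a nonzero constant times
\[
(\omega\,d\omega_1-\omega_1d\omega)\,\omega_2\cdots\omega_{k-1}\otimes(e\wedge e_1)\otimes e_2\cdots e_{k-1}.
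\]
These span the sections of the subsheaf. Hence (N) holds for every $p$, while $H^1(N)\neq0$.
\end{example}

\begin{example}\label{ex:elliptic}
Let $p\geq2$. Let $X$ be the family of elliptic curves $\C/(\mathbb Z+(\tau+y_1)\mathbb Z)$ over a small ball with coordinates $y_1,\dots,y_p$, and let $V$ be the central fiber. It is unobstructed. As $N$ is trivial, all the maps $\Sym^kH^0(N)\to H^0(\Sym^kN)$ are bijective.

However, $V$ is not formally semiregular. The map $b$ factors through $\mathcal Ext^p(\cO_V,\Omega^{p-1})$. By duality, it is enough to see that $H^0(\Omega_X^2|_V)\to H^0(N^\vee\otimes K_V)$ is not surjective. Let $x$ be the coordinate on $\C$. In a lift of $dy_2\wedge dx$, the coefficient of $dy_2\wedge dy_1$ would be an entire function $c$ with $c(x+1)=c(x)$ and $c(x+\tau)=c(x)-1$. Then $c'$ would be constant, and the two conditions contradict each other.
\end{example}

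\section{Deformation of maps into germs of surfaces}
We return to codimension one. The next statement is a comparison theorem of the kind known from the formal principle for positive normal bundles; compare Commichau--Grauert \cite{CG}. We give a direct proof which covers singular curves.

\begin{prop}\label{prop:conv}
Let $C$ be a compact reduced curve with ample normal bundle in a smooth surface $U$, and let $L$ be a line bundle on $U$. Every $\hat\psi\in\varprojlim H^0(kC,L|_{kC})$ comes from a holomorphic section of $L$ on a neighborhood of $C$.
\end{prop}
\begin{proof}
We begin by choosing charts. Take $m$ such that $N^m$ is very ample, and fix a Hermitian product on $H^0(N^m)$. For a local equation $f$ of $C$, define a function $\|f\|$ on $C$ by $\|f\|^{2m}=\sum_l|s_lf^m|^2$, where $s_0,s_1,\dots$ is any orthonormal basis. Given $q\in C$, choose the basis so that $s_l(q)=0$ for $l>0$, and choose $f$ so that $s_0f^m=1$ on $C$ near $q$. Then $\|f\|$ has a strict local minimum at $q$.

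Choose coordinates $(x,z)$ centered at $q$ such that $f(0,z)$ has finite order $d$. The map $(x,f)$ exhibits a small neighborhood of $q$ as a $d$-sheeted branched covering of a bidisk, and $1,z,\dots,z^{d-1}$ is a basis of the direct image of its structure sheaf. Trivialize $L$ there. Since $C$ is reduced, for small $R>0$ the covering is unramified along $\Gamma=C\cap\{|x|=R\}$. After multiplying $f$ by a constant, we have $\|f\|<1$ at $q$ and $\|f\|>1$ on $\Gamma$.

Finitely many of the sets $\{|x|<R,\ \|f\|<1\}$ cover $C$. Index the corresponding charts by $\alpha$. Each point of $\Gamma_\alpha$ lies in a chart $\beta$ in which $|x_\beta|<R_\beta$ and $|f_\beta/f_\alpha|<1$ at that point. By compactness, there are $\rho>1$ and $\epsilon>0$ with the following property. For every $\alpha$ and every $\xi$ with $|\xi|=R_\alpha$, the set
\begin{equation}\label{eq:disks}
\{x_\alpha=\xi,\ |f_\alpha|\leq\rho\epsilon\}
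\end{equation}
consists of $d_\alpha$ disjoint disks, each contained in one of the compact sets
\[
W_\beta=\{|x_\beta|\leq R_\beta,\ |f_\beta|\leq\epsilon\}.
\]

In the chart $\alpha$, write
\[
\hat\psi=\sum_{j\geq0}\sum_{i<d_\alpha}c_{\alpha ij}(x_\alpha)z_\alpha^if_\alpha^j,
\]
where the $c_{\alpha ij}$ are holomorphic near $|x_\alpha|\leq R_\alpha$. Let $\psi_{\alpha,k}$ be the partial sum over $j\leq k$, and put $M_k=\max_\alpha\sup_{W_\alpha}|\psi_{\alpha,k}|$.

On each disk in \eqref{eq:disks}, consider the appropriate $\psi_{\beta,k}$, written in the trivialization $\alpha$. It is bounded by a fixed multiple of $M_k$, and it agrees with $\psi_{\alpha,k}$ modulo $f_\alpha^{k+1}$. Apply to these $d_\alpha$ functions the inverse of the Vandermonde matrix of the values of $z_\alpha$ on the disks. This inverse is bounded uniformly in $\xi$. We obtain holomorphic functions of $f_\alpha$ on $|f_\alpha|\leq\rho\epsilon$ whose Taylor coefficients of order $j\leq k$ are the $c_{\alpha ij}(\xi)$. They are bounded by $BM_k$, with $B$ independent of $k$ and $\xi$. Cauchy's estimate and the maximum principle give
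\begin{equation}\label{eq:cauchy}
|c_{\alpha ij}(x)|\leq BM_k(\rho\epsilon)^{-j}\qquad(|x|\leq R_\alpha,\ j\leq k).
\end{equation}

Use this for the terms with $j\geq l$, and bound the terms with $j<l$ by a constant $B_l$ independent of $k$. We get
\[
M_k\leq B_l+B'\rho^{-l}M_k,
\]
where $B'$ depends on neither $k$ nor $l$. Choosing $l$ with $B'\rho^{-l}\leq1/2$, we see that the $M_k$ are bounded. By \eqref{eq:cauchy}, the series converge on the $W_\alpha$. Their sums have the same formal expansion along $C$, so they glue on a neighborhood of $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}(2)]
Write $C=V$. Semiregularity in a tubular neighborhood $U$ clearly implies formal semiregularity. Conversely, the spaces $H^0(kC,K_U|_{kC})$ have finite dimension, so they satisfy the Mittag-Leffler condition. A section of $K_U|_C$ which extends to each $kC$ therefore extends to an element of the inverse limit. Apply Proposition \ref{prop:conv} to such extensions of the members of a basis.
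\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:3}]
Let $g$ be the arithmetic genus of $C$.

(1) We have $\deg N\geq g$, so $H^1(N^k)=0$ for $k\geq2$. If $g=0$, then $H^0(\varphi^*K_X)=0$, and both conditions hold by Theorem \ref{thm:1}(2). If $g>0$, then $N$ is ample, and Theorems \ref{thm:1}(2) and \ref{thm:2}(2) apply.

(2) Put $M=\varphi^*K_X$. If $H^0(M)=0$, both conditions hold. Otherwise $M$ is effective. The gonality of $C$ is at least $\Cliff(C)+2>\deg M+2$, so $h^0(M)=h^0(M(q+q'))=1$ for all $q,q'\in C$. Hence $N=K_C\otimes M^{-1}$ is very ample with $h^1(N)=1$, and
\[
\deg N=2g-2-\deg M\geq2g+1-2h^1(N)-\Cliff(C).
\]
By Green--Lazarsfeld \cite[Theorem 1]{GL}, a very ample line bundle satisfying this inequality is normally generated. Apply Theorems \ref{thm:1}(3) and \ref{thm:2}(2).

(3) Here $N=K_C$ is ample, and it is normally generated by Noether's theorem. So the same two theorems apply. A two form which extends a generator of $\varphi^*K_X$ has no zero near $C$. Conversely, a symplectic form restricts to a generator.
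\end{proof}

\section{Deformation of maps into projective surfaces}
\subsection{Global extension of two forms}
We use the method of counting sections on a formal neighborhood, as in \cite{H1,BC}. The inequality which appears is the one under which Nori's degree bound $D^2/(D^2-2\delta)$ is less than two \cite{No}.

\begin{proof}[Proof of Theorem \ref{thm:2}(3)]
Write $C=V$. By adjunction, $\nu=\deg N$ equals $D^2-2\delta$. So the assumption says that $2\nu>D^2$. For a line bundle $L$ on $X$, put
\[
\hat H^0(L)=\varprojlim H^0(kC,(k\varphi)^*L).
\]
By the Mittag-Leffler argument above, it suffices to show that every $\hat\psi\in\hat H^0(K_X)$ comes from $H^0(X,K_X)$.

A line bundle of degree $e$ on $C$ has at most $\max(0,e+1)$ independent sections. Filtering by the order of vanishing along $C$, we get
\begin{align*}
\dim\hat H^0(K_X(mD))&\leq\sum_{j\geq0}h^0(C,\varphi^*K_X(mD)\otimes N^{-j})\\
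&\leq\frac{(D^2)^2}{2\nu}m^2+O(m).
\end{align*}
Consider the linear map
\[
H^0(X,K_X(mD))\oplus H^0(X,\cO_X(mD))\to\hat H^0(K_X(mD))
\]
which sends $(\omega,g)$ to $\omega-g\hat\psi$. As $D$ is ample, its source has dimension $D^2m^2+O(m)$. Since $2\nu>D^2$, it has a nonzero kernel for large $m$. Let $(\omega,g)$ be a nonzero element of the kernel. Then $g\neq0$, because a nonzero $\omega$ has a nonzero formal expansion.

The rational two form $\omega/g$ agrees formally with $\hat\psi$. By the faithful flatness of completion, it is regular at every point of $D$. Its polar divisor is thus disjoint from the ample curve $D$, and so it is empty.
\end{proof}

\subsection{Examples and sharpness}
We first use the converse to produce obstructed curves without computing an obstruction.

\begin{example}
Let $N$ be an ample, normally generated line bundle on a smooth curve $C$, with $H^1(N)\neq0$. Take any non-split extension $0\to\cO_C\to E\to N\to0$. Every nonzero quotient bundle of $E$ has positive degree, so $E$ is ample by Hartshorne's criterion \cite{H2}. The section of $X=\PP(E)$ defined by $E\to N$ is therefore an ample divisor, with normal bundle $N$. Since $H^0(X,K_X)=0$, it is not semiregular. By Theorems \ref{thm:1}(3) and \ref{thm:2}(1), it is a singular point of the Hilbert scheme of $X$.
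\end{example}

The last two examples show that our hypotheses cannot be removed.

\begin{example}\label{ex:quintic}
Let $X\subset\PP^1\times\PP^2$ be a general surface of bidegree $(1,4)$. It is the blow-up of $\PP^2$ at the base points of a pencil of quartics, so $H^1(X,\cO_X)=H^2(X,\cO_X)=0$. Let $C$ be a general member of the very ample system $|\cO_X(1,1)|$. Every section of $N$ lifts to $H^0(X,\cO_X(C))$, so $C$ is unobstructed. On the other hand,
\[
H^1(C,N)\cong H^1(X,\cO_X(1,1))\cong H^2(\PP^1\times\PP^2,\cO(0,-3))\cong\C.
\]
So $C$ is not semiregular, and by Theorem \ref{thm:2}(1) it is not formally semiregular. Thus Theorem \ref{thm:1}(3) is false without normal generation. By Theorem \ref{thm:1}(2), some multivalued first order deformation of $C$ fails to extend.

Since $K_X=\cO_X(-1,1)$, we find $C^2=9$ and $K_X\cdot C=1$, so $C$ has genus six. The projection to $\PP^2$ maps it birationally onto a quintic, which must then be smooth. Hence $\Cliff(C)=1=K_X\cdot C$, and equality cannot be allowed in Corollary \ref{cor:3}(2).
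\end{example}

\begin{example}\label{ex:enriques}
Let $X$ be an Enriques surface and $\pi\colon Y\to X$ its K3 cover. Take a very ample divisor $H$ on $X$ such that $\pi^*H$ is very ample, and a general curve $C\in|\pi^*H|$. Both summands of
\[
H^0(Y,\pi^*H)=H^0(X,H)\oplus H^0(X,H+K_X)
\]
are nonzero, so $C$ is not invariant under the covering involution. Thus $\varphi=\pi|_C$ is an immersion, birational onto an ample curve $D$ numerically equivalent to $2H$. We have $D^2=4H^2$ and $\deg N=2H^2$, so $4\delta=D^2$.

The bundle $N=K_C$ is very ample, hence normally generated. The symplectic form on $Y$ shows that $\varphi$ is formally semiregular and unobstructed. But $\varphi$ is not semiregular, since $\varphi^*K_X$ is trivial and $H^0(X,K_X)=0$. So equality cannot be allowed in Theorem \ref{thm:2}(3).
\end{example}

\end{document}
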